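# Commutative homotopy structures on the Deligne–Mumford operad and the Grothendieck–Teichmüller group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura, Stasheff and Voronov constructed a $C_\infty$-structure on algebras over the chains of the genus zero Deligne–Mumford operad, under a vanishing hypothesis. We classify all universal ways of doing this without the hypothesis. In characteristic zero they form a torsor under the Grothendieck–Teichmüller group $\mathrm{GRT}_1$, and they first differ at the operation $m_8$. Over a ring that is not a $\mathbb Q$-algebra there are none. We also determine the homotopy automorphisms of this chain operad in characteristic zero, and show that it is not formal in any positive characteristic.

## 1. Introduction

Let $\overline{\mathcal M}(n)=\overline{\mathcal M}_{0,n+1}$ for $n\ge2$, and let $\overline{\mathcal M}(1)$ be a point. Write $\mathsf M_R=C_*(\overline{\mathcal M};R)$ for the operad of singular chains, and $\mathsf{Hy}$ for its homology, the hypercommutative operad. Let $C_\infty$ be the cobar construction of the Lie cooperad, with its usual operations $m_n$ of degree $n-2$.

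The main theorem of Kimura, Stasheff and Voronov [KSV] states: *an $\mathsf M$-algebra on which all chains of degree $>n-2$ on $\overline{\mathcal M}(n)$ act by zero is a $C_\infty$-algebra.* Their proof uses the hypothesis in the following filtered form, where $F_j(n)$ is the union of the strata of complex dimension at most $j$:

$$C_d(F_j(n))\text{ acts by zero whenever } d>j. \tag{V}$$

A **universal $C_\infty$-structure** over $R$ is a map of dg operads $C_\infty\otimes R\to\mathsf M_R$ sending $m_2$ to the point $\overline{\mathcal M}(2)$. It makes every $\mathsf M_R$-algebra a $C_\infty$-algebra with the given product, with no vanishing hypothesis.

### Previous results

- Guillén Santos, Navarro, Pascual and Roig [GNPR] proved that $\mathsf M_{\mathbb Q}$ is formal. Since $\mathsf{Com}\subset\mathsf{Hy}$, a universal structure therefore *exists* in characteristic zero. This is the strongest form of the theorem of [KSV] that I know in the literature.
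- Cirici and Horel [CH] proved that $\mathsf M_{\mathbb F_p}$ is $(2p-4)$-formal. Here *$N$-formal* means connected to its homology by operad maps that are homology isomorphisms in degrees $\le N$.
- The Grothendieck–Teichmüller group describes the homotopy automorphisms of the little disks operad (Tamarkin [T2], Willwacher [W], Fresse [F2]). Alm [A] found its Lie algebra in a Hochschild-type cohomology of Brown's affine moduli spaces. For the compact spaces $\overline{\mathcal M}$, Boavida de Brito, Horel and Robertson [BHR] constructed an action of the profinite group and proved that it is nontrivial.

### New results

Let $\mathrm{GRT}=\mathrm{GRT}_1\rtimes\mathbb G_m$ be Drinfeld's graded Grothendieck–Teichmüller group [Dr]. Let $\mathsf{Hy}_\infty\supset C_\infty$ be the Koszul resolution of $\mathsf{Hy}$. A *formality map* is an operad map $\mathsf{Hy}_\infty\to\mathsf M_k$ inducing the identity on homology.

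**Theorem A.** *Let $k$ be a field of characteristic zero.*

1. *The homotopy classes of universal $C_\infty$-structures over $k$ form a torsor under $\mathrm{GRT}_1(k)$. Each component of the space of such structures is contractible.*
2. *Restriction to $C_\infty$ is a bijection from homotopy classes of formality maps to homotopy classes of universal $C_\infty$-structures.*
3. *All universal structures are homotopic on the suboperad generated by $m_2,\dots,m_7$. This fails for $m_2,\dots,m_8$.*
4. *Every class has a representative which, on all algebras satisfying* (V), *gives exactly the structure of* [KSV].

**Theorem B.** *In characteristic zero, the space of homotopy automorphisms of the dg operad $\mathsf M_k$ has contractible components. Its group of components is $\mathrm{GRT}(k)\times k^\times$. The subgroup acting trivially on homology is $\mathrm{GRT}_1(k)$.*

The identification in Theorem B uses a choice of formality map. The action in Theorem A is postcomposition.

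**Theorem C.** *Let $k$ be a field of characteristic $p>0$.*

1. *Let $E$ be a dg operad whose homology is $\mathsf{Com}$, or is the homology of the little $3$-disks operad. Then no operad map $E\to\mathsf M_k$ is an isomorphism on $H_0$.*
2. *$\mathsf M_k$ is not $(2p-2)$-formal. In particular it is not formal.*

*Consequently, a universal $C_\infty$-structure exists over a commutative ring $R$ if and only if $R$ is a $\mathbb Q$-algebra.*

The little $2$-disks operad does map to $\overline{\mathcal M}$ up to homotopy [DC], so the dimension in C(1) is optimal. By C(2), the bound $2p-4$ of [CH] is the largest possible even bound.

To my knowledge these three theorems are new. The main new step for A and B is Lemma 1: trivializing the BV operator does not change the relevant deformation complexes.

## 2. Conventions and quoted results

In §§2–5 the field $k$ has characteristic zero. Operads are homologically graded and vanish in arity $0$. We use an additional *weight* grading. On $\mathsf{Com}\subset\mathsf{Ger}\subset\mathsf{BV}$ the weight equals the degree. On $\mathsf{Hy}$ it is half the degree. The operad $\mathsf{Hy}$ is generated by the fundamental classes $\nu_n\in\mathsf{Hy}(n)$, of weight $n-2$.

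**(Q1) Koszul duality** ([G1], [G2], [LV]). The operads $Q=\mathsf{Com},\mathsf{Ger},\mathsf{Hy}$ are Koszul. Write $Q^\vee$ for the Koszul dual cooperad and $Q_\infty=\Omega Q^\vee$.

Up to a degree shift by $2(n-1)$ in arity $n$, $\mathsf{Ger}^\vee$ is the linear dual of $\mathsf{Ger}$. Its part of weight $r-1$ is dual to the span of products of $r$ Lie words, and has degree $n+r-2$.

Let $\delta$ be the derivation of $\mathsf{Ger}$ sending the product to the bracket and the bracket to $0$. Then $(\mathsf{Ger}(n),\delta)$ is exact for $n\geq 2$, and $\mathsf{Hy}^\vee$ is the quotient of $\mathsf{Ger}^\vee$ dual to the gravity operad $\ker\delta$. Both cooperads have weight zero part $\mathsf{Com}^\vee$. We obtain weight-preserving maps
$$C_\infty\subset\mathsf{Ger}_\infty\xrightarrow{\ \pi\ }\mathsf{Hy}_\infty\xrightarrow{\ \sim\ }\mathsf{Hy},$$
with $\pi$ surjective.

**(Q2) Mapping spaces** ([LV], [DR], [Be]). The mapping space from $Q_\infty$ to a dg operad $P$ is the Maurer–Cartan space of the cohomologically graded dg Lie algebra
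$$\mathrm{Conv}(Q,P)=\prod_{n\ge2}\mathrm{Hom}_{S_n}(Q^\vee(n),P(n)).$$
For a complete filtered dg Lie algebra $\mathfrak g$, the components of this space are the gauge classes. Its group $\pi_j$ at $\alpha$ vanishes if $H^{1-j}$ of the $\alpha$-twisted complex does. A filtered map that is a quasi-isomorphism on graded pieces induces a bijection on gauge classes (the Goldman–Millson theorem).

Given a weight-preserving map $Q_\infty\to P$, let $\mathrm{Def}(Q,P)$ be the same product taken over $n\ge1$, with the twisted differential. Let $\mathrm{Def}(Q,P)_s$ be the subcomplex of maps of **shift** $s$, that is, those raising weight by $s$. Quasi-isomorphisms in $P$ induce quasi-isomorphisms of these complexes, by the arity filtration. For $s\ge1$,
$$H^0\mathrm{Der}(Q_\infty)_s=H^1\mathrm{Def}(Q,Q_\infty)_s=H^1\mathrm{Def}(Q,Q)_s .$$

A cochain of arity $n$ and source weight $r-1$, with values in homological degree $e$, has cohomological degree
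$$i=n+r-2-e. \tag{1}$$
If $P=\mathsf{Hy}$ and $n\ge2$, then $e=2(r-1+s)\le2(n-2)$. Hence
$$i\ge1-s,\quad\text{with equality only for values in } k\nu_n. \tag{2}$$

**(Q3) The homotopy quotient** ([KMS]). Let $\mathsf K$ be obtained from $\mathsf{BV}$ by freely adjoining unary operations $\phi_j$, $j\geq1$, of degree $2j$ and weight $j$. It has a weight-preserving differential that vanishes on $\mathsf{BV}$ and satisfies $d\phi_1=\Delta$. There is a quasi-isomorphism $\theta:\mathsf{Hy}\to\mathsf K$ sending $\nu_2$ to the product. It preserves weight, since each $\theta(\nu_n)$ involves only products and $\phi$'s.

**(Q4) Infinitesimal braids** ([T1], [Š]). Let $\mathfrak t(n)$ be the Drinfeld–Kohno Lie algebra, with generators $t_{ab}$. Let $\tilde{\mathfrak t}(n)$ be its direct sum with central generators $s_1,\dots,s_n$. All generators have weight $1$. Doubling an index $a$ to $a',a''$ sends $t_{ab}$ to $t_{a'b}+t_{a''b}$, and $s_a$ to $s_{a'}+s_{a''}+t_{a'a''}$. There are compatible weight-preserving quasi-isomorphisms to the Chevalley–Eilenberg chain operads,
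$$\mathsf{Ger}\to\Lambda\mathfrak t,\qquad \mathsf{BV}\to\Lambda\tilde{\mathfrak t}.$$

**(Q5) Willwacher's theorem** ([W, Theorem 1.2]). For $s\ge2$, let $\mathfrak{grt}_{(s)}$ consist of the weight $s$ elements $\psi\in\mathfrak t(3)$ satisfying
$$\psi^{1,2,3}+\psi^{3,2,1}=0,\qquad \psi^{1,2,3}+\psi^{2,3,1}+\psi^{3,1,2}=0, \tag{3}$$
$$\psi^{2,3,4}-\psi^{12,3,4}+\psi^{1,23,4}-\psi^{1,2,34}+\psi^{1,2,3}=0. \tag{4}$$
Put $\mathfrak{grt}_{(1)}=0$. Then $\mathfrak{grt}_1=\prod_s\mathfrak{grt}_{(s)}$ is the Lie algebra of $\mathrm{GRT}_1$. One has $\mathfrak{grt}_{(2)}=0$ and $\dim\mathfrak{grt}_{(3)}=1$ [Dr]. The theorem gives an isomorphism of graded Lie algebras
$$\prod_{s\ge1}H^0\mathrm{Der}(\mathsf{Ger}_\infty)_s\cong\mathfrak{grt}_1 .$$

We repeatedly use an elementary fact. If a complex has a complete descending filtration, beginning with the whole complex, and $H^i$ vanishes on every graded piece, then $H^i$ vanishes on the complex.

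## 3. Two cohomology computations

Let $F$ be an operad under $\mathsf{Com}$, or a subquotient stable under composition with the product on both sides. Its *$r$-fold Hochschild complex* is
$$CH_r(F)=\bigoplus_{a_1,\dots,a_r\ge0}F(a_1+\dots+a_r).$$
The inputs are divided into $r$ ordered blocks, and the differential is the signed sum of the Hochschild differentials in the blocks. Write $HH_r^n(F)$ for its cohomology with $n$ inputs in total.

Suppose $P$ receives a map from $\mathsf{Ger}$, and filter $\mathrm{Def}(\mathsf{Ger},P)$ by source weight. The bracket part of the differential raises this weight. The graded piece of source weight $r-1$ is the $r$-fold Harrison complex of $P$, symmetrized with signs over the blocks [W, §4].

By the Eulerian idempotents [GS], this piece is a natural direct summand of $CH_r(P)$, with degrees given by (1). The piece $r=1$ is the quotient complex $\mathrm{Def}(\mathsf{Com},P)$.

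**Lemma 1.** *For $Q=\mathsf{Com}$ or $\mathsf{Ger}$, and every $s$, the map $\mathrm{Def}(Q,\mathsf{BV})_s\to\mathrm{Def}(Q,\mathsf K)_s$ is a quasi-isomorphism.*

*Proof.* By the filtration above, it suffices to show that $CH_r(\mathsf K/\mathsf{BV})$ is acyclic in each weight. A given weight of $\mathsf K$ occupies finitely many homological degrees. Filtering by that degree, we may ignore the differential of $\mathsf K$.

Because the $\phi_j$ are adjoined freely, there is an isomorphism of symmetric sequences
$$\mathsf K\cong\mathsf{BV}\circ\Big(I\oplus\bigoplus_j\phi_j\mathsf K\Big),$$
where $I$ is the unit sequence. Thus $\mathsf K/\mathsf{BV}$ is spanned by expressions
$$q\big(x_{i_1},\dots,x_{i_u},\ \phi_{j_1}(q_1),\dots,\phi_{j_v}(q_v)\big),\qquad q\in\mathsf{BV},\quad q_l\in\mathsf K,\quad v\ge1 .$$
Call $x_{i_1},\dots,x_{i_u}$ *visible* and the other inputs *hidden*. The space is a direct sum indexed by the set of hidden inputs. This set is nonempty because $\mathsf K(0)=0$.

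We can substitute a unit $1$ for a visible input, by doing so in $q$ with the rule $\Delta(1)=0$.

In a summand of $CH_r(\mathsf K/\mathsf{BV})$, take the first block containing a hidden input. Let $a\ge0$ be the number of inputs in that block before its first hidden one. Exactly $a+1$ cofaces increase $a$. They are $d^0$, which multiplies by a new input at the start of this block, and $d^1,\dots,d^a$, which substitute a product into one of these $a$ inputs. All other cofaces preserve $a$. No coface changes the chosen block.

Filter by $n-a$, where $n$ is the total number of inputs. This filtration is finite for each $n$. Up to a constant sign, the graded differential is
$$\partial'=\sum_{l=0}^a(-1)^ld^l .$$
Let $\sigma$ substitute $1$ for the last of the $a$ initial inputs, with $\sigma=0$ if $a=0$. On a summand with parameter $a$ we have $\sigma d^a=\mathrm{id}$, and $\sigma d^l=d^l\sigma$ for $l<a$. Therefore $h=(-1)^{a-1}\sigma$ satisfies $h\partial'+\partial'h=\mathrm{id}$. ∎

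The next proof uses the method of Tamarkin [T2] and Willwacher [W], who relate $\mathfrak{grt}_1$ to the Harrison complex of $\mathfrak t$.

**Proposition 2.** *Let $s\ge1$. For $Q=\mathsf{Com},\mathsf{Ger}$ and $i\le0$, we have $H^i\mathrm{Def}(Q,\mathsf{BV})_s=0$. Both maps*
$$H^1\mathrm{Def}(\mathsf{Ger},\mathsf{Ger})_s\to H^1\mathrm{Def}(\mathsf{Ger},\mathsf{BV})_s\to H^1\mathrm{Def}(\mathsf{Com},\mathsf{BV})_s \tag{5}$$
*are isomorphisms.*

*Proof.* Let $(P,\mathfrak p)$ be $(\mathsf{Ger},\mathfrak t)$ or $(\mathsf{BV},\tilde{\mathfrak t})$. Replace $P$ by $\Lambda\mathfrak p$, and write $\mathfrak p_g$ for the weight $g$ part of $\mathfrak p$. In each weight, the filtration by exterior degree $e$ is finite. Since $s\geq1$, only $e\geq1$ occurs.

Deleting an index gives codegeneracies, so $CH_r(\mathfrak p)$ is the complex of an $r$-cosimplicial vector space. The cofaces act diagonally on $\Lambda^e\mathfrak p$. By the Eilenberg–Zilber theorem, $HH_r(\Lambda^e\mathfrak p)$ is a direct summand of $HH_r(\mathfrak p)^{\otimes e}$. We need three facts:

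- (a) $HH_r^n(\mathfrak p_g)=0$ for $g\ge2$ and $n\le2$.
- (b) $HH_r^n(\mathfrak p_1)=0$ for $n\le1$.
- (c) $HH_1(\tilde{\mathfrak t}_1)=0$.

For (a), and for (b) with $\mathfrak p=\mathfrak t$, the cochains themselves vanish.

For the remaining assertions, let $L(n)$ have basis $\ell_1,\dots,\ell_n$, with doubling $\ell_a\mapsto\ell_{a'}+\ell_{a''}$. Then $\tilde{\mathfrak t}_1=\mathrm{Sym}^2L$, via $t_{ab}=\ell_a\ell_b$ and $s_a=\ell_a^2/2$. The complex $CH_r(L)$ computes the reduced cohomology of a wedge of $r$ circles. So $HH_r(\tilde{\mathfrak t}_1)=\Lambda^2k^r$, concentrated at $n=2$. This proves (b) and (c).

In particular, $HH_r^n(\Lambda^e\mathfrak p)=0$ unless $n\ge2e$.

*The pieces $r\ge2$.* If $e\ge2$, the degree (1) of a cohomology class is at least $e+r-2\ge2$. If $e=1$, the target weight is $s+r-1\ge2$. Then $n\ge3$ by (a), and the degree is again at least $2$. So the kernel of restriction to $\mathsf{Com}$ has no cohomology in degrees $\le1$. Hence
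$$H^i\mathrm{Def}(\mathsf{Ger},P)_s\to H^i\mathrm{Def}(\mathsf{Com},P)_s\quad\text{is injective for } i\le1. \tag{6}$$

*The piece $r=1$.* Assume that $P=\mathsf{BV}$, or that $P=\mathsf{Ger}$ and $s\ge3$. A class with $e\ge3$ has degree $n-1-e\ge2$. If $e=2$, some factor has weight at least $2$, by (c) or by $s\geq3$. Then $n\ge5$, and the degree is at least $2$.

Thus for $i\le1$, the group $H^i\mathrm{Def}(\mathsf{Com},P)_s$ is computed by the subcomplex $e=1$. It is the Harrison cohomology of $\mathfrak p_s$ with $i+2$ inputs.

For $s=1$ this vanishes by (c). For $s\ge2$ we have $\mathfrak p_s=\mathfrak t_s$, which vanishes in arities $\le2$. So the group is zero for $i\le0$, and for $i=1$ it is the space of Harrison $3$-cocycles. The shuffle conditions in arity $3$ are equivalent to (3), and the cocycle condition is (4). Therefore
$$H^1\mathrm{Def}(\mathsf{Com},P)_s=\mathfrak{grt}_{(s)},$$
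compatibly with $\mathsf{Ger}\subset\mathsf{BV}$.

Together with (6), this proves the vanishing statement and the injectivity of the second map in (5). It also proves that the composite (5) is injective for $s\ge3$. For $s\le2$ its source is zero by (Q5). Again by (Q5), the two ends of (5) have the same finite dimension. So both maps are isomorphisms. ∎

## 4. Passing to the hypercommutative operad

**Lemma 3.** *An endomorphism of $\mathsf{Hy}$ fixing $\nu_2$ has the form $\nu_n\mapsto c^{\,n-2}\nu_n$ for some $c\in k$.*

*Proof.* For degree reasons $\nu_n\mapsto c_n\nu_n$. Put $c=c_3$. Let $n\ge5$ and suppose $c_j=c^{j-2}$ for $j<n-1$.

Label the marked points of $\overline{\mathcal M}(n)$ by $0,\dots,n$. Let $D_{ab}$ be the boundary divisor separating $\{a,b\}$ from the other points. The endomorphism multiplies each $D_{ab}$ by $c_{n-1}$, and every other boundary divisor by $c^{n-3}$. Applying it to Keel's relation $(12|03)=(23|01)$ [Ke] gives
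$$(c_{n-1}-c^{n-3})(D_{12}+D_{03}-D_{23}-D_{01})=0 .$$

Take a boundary curve whose moving four-pointed component partitions the labels as $\{1\},\{2\},\{3,4\},\{0,5,\dots,n\}$. Its intersection numbers with these four divisors are $1,0,0,0$. Hence $c_{n-1}=c^{n-3}$. ∎

Let $\kappa\in\mathrm{Conv}(\mathsf{Hy},\mathsf{Hy})\subset\mathrm{Conv}(\mathsf{Ger},\mathsf{Hy})$ be the Koszul twisting morphism. Let $j\in\mathrm{Conv}(\mathsf{Ger},\mathsf K)$ represent $\mathsf{Ger}_\infty\to\mathsf{Ger}\subset\mathsf K$.

**Lemma 4.** *After precomposing $\theta$ with a rescaling by weight, the elements $j$ and $\theta\kappa$ are gauge equivalent by a gauge of shift $0$.*

*Proof.* Apply the Goldman–Millson theorem to
$$\theta:\mathrm{Conv}(\mathsf{Ger},\mathsf{Hy})_0\to\mathrm{Conv}(\mathsf{Ger},\mathsf K)_0,$$
filtered by arity. We get a Maurer–Cartan element $\kappa'$ and a degree $0$ element $\xi$, both of shift $0$, with $e^\xi\cdot j=\theta\kappa'$.

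By (2), the arity $n$ component $\kappa'_n$ takes values in $k\nu_n$ and has source weight $n-2$. That part of $\mathsf{Ger}^\vee(n)$ is dual to the span of monomials with one bracket, which is the permutation module on unordered pairs. Its invariants are one-dimensional. So $\kappa'_n=c_n\kappa_n$, with $c_2=1$.

In particular, $\kappa'$ defines a map $\mathsf{Hy}_\infty\to\mathsf{Hy}$ that induces $\nu_n\mapsto c_n\nu_n$ on homology. By Lemma 3, $c_n=c^{n-2}$. It remains to show $c\ne0$.

The element $\xi$ vanishes in weight $0$, since $\mathsf K$ in weight $0$ is $\mathsf{Com}$. It also vanishes in arity $3$ and weight $1$, since $\mathsf K$ has nothing of weight $1$ and degree $3$.

Let $\beta\in\mathsf K(2)$ be the value of $\xi$ in arity $2$ and weight $1$. The gauge equation in arity $2$ says $d\beta=\pm[\,,\,]$. This forces
$$\beta(x,y)=\pm\big(\phi_1(xy)-\phi_1(x)y-x\phi_1(y)\big).$$
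Now evaluate the gauge equation in arity $3$ and weight $1$ on the element of $\mathsf{Ger}^\vee(3)$ given by the Leibniz relation. The value of $\theta\kappa'_3$ there is
$$\pm\big(\beta(x,yz)-\beta(x,y)z-\beta(x,z)y\big).$$
This contains $\phi_1(xyz)$ with coefficient $\pm1$. So $c\ne0$. ∎

**Proposition 5.** *Let $s\ge1$.*

1. *The complexes $\mathrm{Def}(\mathsf{Hy},\mathsf{Hy})_s$ and $\mathrm{Def}(\mathsf{Com},\mathsf{Hy})_s$ have no cohomology in degrees $\le0$.*
2. *Restriction from the first to the second is an isomorphism on $H^1$.*

*Moreover, $\prod_{s\ge1}H^0\mathrm{Der}(\mathsf{Hy}_\infty)_s\cong\mathfrak{grt}_1$ as graded Lie algebras.*

*Proof.* Lemma 4 gives a weight-preserving homotopy $\mathsf{Ger}_\infty\to\mathsf K\otimes k[\tau,d\tau]$ between $j$ and $\theta\kappa$. Both evaluation maps and $\theta$ are quasi-isomorphisms. With Lemma 1, they give identifications
$$H^*\mathrm{Def}(Q,\mathsf{Hy})_s\cong H^*\mathrm{Def}(Q,\mathsf{BV})_s\qquad(Q=\mathsf{Com},\mathsf{Ger}).$$
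These commute with restriction and with the maps from $H^*\mathrm{Def}(\mathsf{Ger},\mathsf{Ger}_\infty)_s$. So Proposition 2 holds with $\mathsf{Hy}$ in place of $\mathsf{BV}$, and the first map of (5) is then induced by $\pi$.

Put $\mathfrak h_s=\mathrm{Def}(\mathsf{Hy},\mathsf{Hy})_s$ and $\mathfrak e_s=\mathrm{Def}(\mathsf{Ger},\mathsf{Hy})_s$. For $s\ge1$ neither has an arity $1$ part.

Up to even degree shifts, $\mathrm{Conv}(\mathsf{Ger},\mathsf{Hy})=\prod_{n\ge2}(\mathsf{Ger}(n)\otimes\mathsf{Hy}(n))^{S_n}$. The operator $\delta\otimes1$ is a derivation of this Lie algebra and kills $\kappa$. It lowers cohomological degree by one and raises shift by one. By (Q1), its kernel and image both equal $\mathrm{Conv}(\mathsf{Hy},\mathsf{Hy})$. We get a short exact sequence of complexes
$$0\to\mathfrak h_s\to\mathfrak e_s\to\mathfrak h_{s+1}[-1]\to0,$$
and hence exact sequences
$$H^{i-2}(\mathfrak h_{s+1})\to H^i(\mathfrak h_s)\to H^i(\mathfrak e_s)\to H^{i-1}(\mathfrak h_{s+1}). \tag{7}$$

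For $i\le0$ the third term vanishes. By iteration, $H^i(\mathfrak h_s)$ is a quotient of $H^{i-2l}(\mathfrak h_{s+l})$ for every $l\geq0$. By (2), that group is zero once $i-2l<1-s-l$, which holds for large $l$. This proves statement 1.

Now (7) with $i=1$ gives $H^1(\mathfrak h_s)\cong H^1(\mathfrak e_s)$, which proves statement 2.

We have shown that $D\mapsto\pi D$ and $D'\mapsto D'\pi$ are isomorphisms from $H^0\mathrm{Der}(\mathsf{Ger}_\infty)_s$ and $H^0\mathrm{Der}(\mathsf{Hy}_\infty)_s$ onto the same space $H^1\mathrm{Def}(\mathsf{Ger},\mathsf{Hy}_\infty)_s$.

If the classes of $D$ and $D'$ correspond, then $\pi D-D'\pi=[d,\eta]$ for a derivation $\eta$ along $\pi$. Since $\pi$ is surjective and $\mathsf{Ger}_\infty$ is quasi-free, $\eta$ lifts to a derivation $\tilde\eta$ of $\mathsf{Ger}_\infty$. Replacing $D$ by $D-[d,\tilde\eta]$, we get $\pi D=D'\pi$.

This relation is preserved by commutators. So the correspondence is a Lie algebra isomorphism, and (Q5) finishes the proof. ∎

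## 5. Proofs of Theorems A and B

Choose a formality map [GNPR]. It identifies mapping spaces into $\mathsf M_k$, $\mathsf{Hy}_\infty$ and $\mathsf{Hy}$.

Let $Q=\mathsf{Com}$ or $\mathsf{Hy}$. By (2), a Maurer–Cartan element of $\mathrm{Conv}(Q,\mathsf{Hy})$ has only components of shift $\ge0$. Its shift $0$ component records exactly the induced map $Q\to\mathsf{Hy}$ on homology. Elements of degree $\le0$ have shift $\ge1$.

Let $X(Q)$ be the set of homotopy classes of maps inducing the standard map $Q\to\mathsf{Hy}$. Thus $X(\mathsf{Com})$ classifies universal $C_\infty$-structures, and $X(\mathsf{Hy})$ classifies formality maps.

**Contractibility.** Twist $\mathrm{Conv}(Q,\mathsf{Hy})$ by any representative of a class in $X(Q)$, and filter its positive-shift part by shift. The graded pieces are the complexes $\mathrm{Def}(Q,\mathsf{Hy})_s$. By Proposition 5, the twisted complex has no cohomology in degrees $\le0$. By (Q2), the component is contractible.

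**The action.** Let $U$ be the group of automorphisms $e^D$ of $\mathsf{Hy}_\infty$, where $D$ is a closed degree $0$ derivation all of whose components have positive shift. The exponential is a finite sum in each arity.

If $D=[d,\eta]$, then $e^D$ is homotopic to the identity through $\exp[d+d_\tau,\tau\eta]$. By Proposition 5, the quotient of $U$ by these elements is $\exp(\mathfrak{grt}_1)=\mathrm{GRT}_1(k)$. So this group acts on $X(Q)$ by postcomposition.

Let $\iota:Q_\infty\to\mathsf{Hy}_\infty$ be the standard map. Let $\mathfrak g=\prod_{s\ge1}\mathrm{Def}(Q,\mathsf{Hy}_\infty)_s$, with differential $\partial$. By the Goldman–Millson theorem for the shift filtration, $X(Q)$ is the set of Maurer–Cartan elements in $\iota+\mathfrak g^1$ modulo $\exp(\mathfrak g^0)$. The map
$$H^0\mathrm{Der}(\mathsf{Hy}_\infty)_s\to H^1(\mathfrak g_s),\qquad D\mapsto D\iota, \tag{8}$$
is an isomorphism. This is tautological for $Q=\mathsf{Hy}$, and is Proposition 5 for $Q=\mathsf{Com}$.

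**Transitivity.** Let $\alpha=\iota+\alpha_s+(\text{higher shift})$ be a Maurer–Cartan element. Then $\partial\alpha_s=0$, so (8) gives $\alpha_s=D\iota+\partial\xi$ with $D$ and $\xi$ of shift $s$. Applying $e^{-D}$ and the gauge transformation $e^\xi$ removes $\alpha_s$. Repeat for $s+1,s+2,\dots$. The transformations converge in the complete group $\exp(\mathfrak g^0)\rtimes U$, and their limit takes $\alpha$ to $\iota$.

**Freeness.** Represent a nontrivial element of $\mathrm{GRT}_1(k)$ by $e^D$, where $D=D_s+(\text{higher shift})$ and $[D_s]\ne0$. Suppose that $e^D\iota=\gamma\cdot\iota$ for a gauge transformation $\gamma$.

If the lowest component $\xi_l$ of $\log\gamma$ has shift $l<s$, then $\partial\xi_l=0$. So $e^{\xi_l}$ fixes $\iota$, and we may replace $\gamma$ by $\gamma e^{-\xi_l}$. After finitely many steps, $\log\gamma$ has shift at least $s$. Comparing terms of shift $s$ gives $D_s\iota=-\partial\xi_s$, contradicting (8).

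Thus $X(\mathsf{Com})$ and $X(\mathsf{Hy})$ are both torsors, which proves A(1). Restriction $X(\mathsf{Hy})\to X(\mathsf{Com})$ is equivariant, hence bijective. This proves A(2).

**Proof of Theorem B.** The case $Q=\mathsf{Hy}$ shows that $\mathrm{GRT}_1(k)$ is the group of homotopy classes of self-equivalences acting trivially on homology. It also shows that the identity component, and hence every component, is contractible.

By Lemma 3, the automorphisms of the graded operad $\mathsf{Hy}$ are $\nu_n\mapsto a^{n-1}c^{n-2}\nu_n$ with $a,c\in k^\times$. They lift to $\mathsf{Hy}_\infty$ as the rescalings by arity and by weight. The first is central. The second acts on $\mathfrak{grt}_{(s)}$ by $c^s$. So the full group is $(\mathrm{GRT}_1(k)\rtimes k^\times)\times k^\times$. ∎

**Proof of A(3).** By (1), the degree $1$ part of $\mathrm{Def}(\mathsf{Com},\mathsf{Hy})_s$ lies in arity $2s+2$. Since $\mathfrak{grt}_1$ begins in weight $3$, every class has a representative that is standard in arities below $8$.

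Now take $D$ of shift $3$ with $[D]\ne0$. The freeness argument for $e^D$ uses only degree $1$ components of shift $\le3$, and these have arity $\le8$. So $e^D\iota$ and $\iota$ are not homotopic on the suboperad generated by $m_2,\dots,m_8$. ∎

**Proof of A(4).** Define a dg suboperad $Z\subset\mathsf M_k$ by
$$Z_d(n)=\{c\in C_d(F_d(n)):\ \partial c\in C_{d-1}(F_{d-1}(n))\}.$$
Its $d$-th homology is the image of $H_d(F_d)\to H_d(F_{d+1})$. The strata are smooth and affine, so $H_d(F_j,F_{j-1})=0$ for $d<j$. Hence $Z\to\mathsf M_k$ is a quasi-isomorphism, and every class has a representative $f:C_\infty\to Z$.

Taking relative homology classes gives an operad map
$$q:Z\to\bigoplus_dH_d(F_d,F_{d-1})=C_\infty .$$
The last identification is the one of Beilinson and Ginzburg used in [KSV]. An action $\mu$ satisfying (V) factors on $Z$ as $\mu_{\rm KSV}\circ q$. This is the definition of the structure $\mu_{\rm KSV}$ in [KSV].

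The endomorphism $qf$ of $C_\infty$ fixes $m_2$. For $n\ge3$, the differential of $C_\infty(n)$ is injective in the top degree $n-2$, because $C_\infty$ resolves $\mathsf{Com}$. By induction on $n$, $qf$ therefore fixes every generator. Hence $\mu f=\mu_{\rm KSV}$. ∎

## 6. Proof of Theorem C

The obstruction compares the two sides of the Cartan formula for power operations. It is suggested by Wilkins's quantum Cartan relation [Wi], in which the classical formula acquires a correction term.

Let $\operatorname{char}k=p$, $G=\mathbb Z/p$ and $N=2p-2$. Let $u\in H^2(G;k)$ be the first Chern class of a faithful complex character. All complexes below have homology in nonnegative degrees.

For a complex $W$ of $kG$-modules, put $H_G^*(W)=\mathrm{Ext}^*_{kG}(W,k)$. There is a spectral sequence
$$E_2^{a,b}=H^a(G;H^b(W))\Rightarrow H_G^{a+b}(W). \tag{9}$$
The group $H_G^N(W)$ depends only on the truncation $\tau_{\le N}W$.

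Let $P$ be a dg operad with $H_0(P)=\mathsf{Com}$. Let $G$ act on $P(2p)$ by labelling the inputs with $G\times\{1,2\}$. Grouping the inputs into $p$ pairs, or into two orbits, gives $G$-equivariant composition maps
$$A:P(p)\otimes P(2)^{\otimes p}\to P(2p),\qquad B:P(2)\otimes P(p)\otimes P(p)\to P(2p).$$
In the source of $B$, the group acts trivially on $P(2)$.

Call $y\in H_G^N(P(2p))$ an **obstruction class** if
$$A^*y=u^{p-1}\cdot\varepsilon\quad\text{and}\quad B^*y=0,$$
where $\varepsilon$ generates the one-dimensional $H_G^0$ of the source of $A$.

Obstruction classes pull back along operad maps that are isomorphisms on $H_0$. They can be transported in both directions along operad maps that are homology isomorphisms in degrees $\le N$.

**Lemma 6.** *The operad $\mathsf M_k$ has an obstruction class.*

*Proof.* Here the groups $H_G^*$ are Borel equivariant cohomology groups. Let $\mathbb L$ be the cotangent line at the output point $x_0$, and let $\psi$ be its equivariant first Chern class. Take $y=\psi^{p-1}$.

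On the image of $B$, the point $x_0$ lies on a three-pointed sphere on which $G$ acts trivially. So $B^*\psi=0$.

The source of $A$ is $\overline{\mathcal M}(p)$, and $A^*\mathbb L=\mathbb L$. It remains to prove $\psi^{p-1}=u^{p-1}$ on $\overline{\mathcal M}(p)$.

Let $\rho=\{z\in\mathbb C^p:\sum z_i=0\}$. On a stable curve $C$, each $z\in\rho$ determines a unique section of $\omega_C(x_1+\dots+x_p)$ with residues $z_i$. Evaluation at $x_0$ gives an equivariant bundle map $\rho\to\mathbb L$.

This map is surjective. Indeed, the component containing $x_0$ has at least two other special points, leading to marked points $x_i$ and $x_j$. The form with residues $1$ at $x_i$ and $-1$ at $x_j$ has exactly two simple poles on that component, so it has no zero there.

Thus $\rho^*\otimes\mathbb L$ has a nowhere vanishing invariant section. Since $\rho$ is the sum of the nontrivial characters of $G$, its top Chern class gives
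$$0=\prod_{l=1}^{p-1}(\psi-lu)=\psi^{p-1}-u^{p-1}.\qquad∎$$

**Lemma 7.** *Let $E$ be as in Theorem C(1). Then no obstruction class for $E$ has zero image in $H^N(E(2p))$.*

*Proof.* Consider the three complexes
$$E(2p),\qquad E(p)\otimes E(2)^{\otimes p},\qquad E(p)\otimes E(p).$$
We claim that their homology lies in even degrees and is $kG$-free in degrees $0<b<N$. This is clear if $H_*(E)=\mathsf{Com}$.

For the little $3$-disks, $H_*(E)$ is the Poisson operad with bracket of degree $2$, by F. Cohen's theorem [Co]. Its arity $n$ part is a direct sum over set partitions of the inputs. A partition with $l$ blocks contributes in degree $2(n-l)$.

Suppose $G$ acts freely on the inputs. An invariant partition that is not discrete has either a $G$-stable block, of size at least $p$, or $p$ blocks of size at least $2$. In both cases its degree is at least $N$. So in degrees $0<b<N$, the group permutes the summands freely.

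Similarly, $H_*(E(2))^{\otimes p}$ has a basis indexed by the subsets $S\subset G$, in degree $2|S|$. The group permutes the proper nonempty subsets freely. The claim follows from the Künneth formula.

For each of the three complexes, the spectral sequence (9) now gives two conclusions.

- (i) A class in $H_G^N$ with zero image in $H^N$ is a multiple of $u^{p-1}\cdot1$, because $E_2^{a,N-a}=0$ for $0<a<N$.
- (ii) $u^{p-1}\cdot1\ne0$. A differential into position $(N,0)$ would start at $(a,b)$ with $a+b=N-1$ and $b>0$. This term vanishes by freeness if $a>0$, and by parity if $a=0$.

Conclusion (ii) also holds for the source of $B$. To see this, restrict to $E(p)\otimes E(p)$ along a cycle generating $H_0(E(2))$.

Now let $y$ be an obstruction class with zero image in $H^N(E(2p))$. By (i), $y=c\,u^{p-1}\cdot1$. The equation $B^*y=0$ forces $c=0$. But then $A^*y=0$, contradicting (ii). ∎

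**Proof of C(1).** Suppose $f:E\to\mathsf M_k$ is an isomorphism on $H_0$. Since $\overline{\mathcal M}(2)$ is a point, $f$ kills the bracket in homology. Hence it kills all homology of positive degree. The pullback of the class in Lemma 6 is then an obstruction class with zero image in $H^N(E(2p))$. This contradicts Lemma 7.

**Proof of C(2).** If $\mathsf M_k$ were $N$-formal, we could transport its obstruction class to $\mathsf{Hy}$ and pull it back to $\mathsf{Com}\subset\mathsf{Hy}$. Since $H^N(\mathsf{Com}(2p))=0$, this contradicts Lemma 7.

**The statement about rings.** If $R$ is a $\mathbb Q$-algebra, extend scalars from a universal structure over $\mathbb Q$. Otherwise some prime $p$ is not invertible in $R$, so $R$ maps to a field $k$ of characteristic $p$. A universal structure over $R$ would give one over $k$. But $C_\infty\otimes k$ has homology $\mathsf{Com}$ over every field [F1], which contradicts C(1). ∎
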